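\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wpi}{\operatorname{wind}_\pi}
\newcommand{\df}{\operatorname{def}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Cylindrical contact homology without convexity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a nondegenerate contact form on a closed contact three-manifold $(M,\xi)$ with $c_1(\xi)|_{\pi_2(M)}=0$. For generic $J$, we deform the cylindrical differential by allowing extra negative ends at contractible orbits of index $1$. We prove that its square vanishes modulo explicit relations, one for each contractible orbit of index $2$. No convexity, embeddedness or parity condition is assumed. If $\pi_1(M)$ is torsion free, the solvability of these relations depends only on $\xi$. In particular, they are solvable for every nondegenerate contact form on the tight three-sphere.
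\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The cylindrical complex of Eliashberg, Givental and Hofer \cite{EGH} is generated by good Reeb orbits, and its differential counts holomorphic cylinders of index $1$. To construct it from a single almost complex structure, one must control multiple covers, as well as the planes that bubble off from families of cylinders. In dimension three, this has been done under lower bounds on the indices of the contractible orbits.

Throughout the paper, $\lambda$ is a nondegenerate contact form on a closed connected three-manifold $M$, and $\xi=\ker\lambda$ satisfies $c_1(\xi)|_{\pi_2(M)}=0$. A contractible orbit $\gamma$ then has a well-defined Conley--Zehnder index $\mu(\gamma)$. We write $\mathcal J(\lambda)$ for the space of $\lambda$-compatible almost complex structures on $\R\times M$.

\begin{theorem}[Hutchings--Nelson \cite{HN}]\label{thm:HN}
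Suppose that all contractible orbits have $\mu\geq3$, and that those with $\mu=3$ are embedded. Then, for generic $J\in\mathcal J(\lambda)$, the cylindrical differential is defined and has square zero.
\end{theorem}

Hutchings and Nelson expected that orbits of index $2$ could be admitted when the planes asymptotic to them cancel \cite[Remark 1.4(c)]{HN}. The closest earlier result to ours goes in this direction.

\begin{theorem}[de Oliveira--Salom\~ao \cite{OS}]\label{thm:OS}
Suppose that all contractible orbits have $\mu\geq2$, and that those with $\mu\in\{2,3\}$ are embedded. Let $J$ be generic, and suppose that the planes asymptotic to each orbit of index $2$ are evenly divided between the two asymptotic directions. Then the cylindrical differential is defined and has square zero.
\end{theorem}

Our goal is to drop all three hypotheses: weak convexity, embeddedness and parity. The 3-2-1 foliations of the tight three-sphere \cite{L} indicate what has to change. Their index-$2$ binding orbit bounds a planar leaf on one side only. On the other side there is a cylinder that descends to an orbit of index $1$. We therefore give each orbit of index $1$ a weight, and let such cylinders compete with planes.

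Let $\Sm$ be the set of orbits with $\mu=1$ whose underlying simple orbit is contractible, and let $\Q[X]$ be the polynomial ring on variables $X_y$, $y\in\Sm$. All curves below have genus zero and one positive end, which carries an asymptotic marker. They are taken modulo translation, and covers of trivial cylinders are discarded. Consider two spaces of curves of Fredholm index $1$:
\begin{itemize}
\item $\M(\gamma)$ consists of those with positive end at $\gamma$ and all negative ends in $\Sm$. Here $\gamma$ is contractible and $\mu(\gamma)=2$.
\item $\M(\alpha,\beta)$ consists of those with positive end at $\alpha$, a distinguished negative end at $\beta$, and all other negative ends in $\Sm$.
\end{itemize}
Let $\epsilon(u)=\pm1$ be the sign of $u$ given by coherent orientations, and let $X^u$ be the product of the variables of its non-distinguished negative ends. For good $\alpha$, set
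\begin{equation}\label{eq:def}
f_\gamma=\sum_{u\in\M(\gamma)}\epsilon(u)X^u,\qquad
\delta\alpha=\sum_{\beta\text{ good}}\ \sum_{u\in\M(\alpha,\beta)}\epsilon(u)X^u\,\beta .
\end{equation}
Let $I$ be the ideal generated by the $f_\gamma$, and let $\Lambda(\lambda,J)=\Q[X]/I$.

One correction is needed. Let $x$ be a simple contractible elliptic orbit, with rotation number $\rho(x)$ relative to a capping disk. For integers $a,b\geq1$, call $(x,a,b)$ \emph{resonant} if $x^b\in\Sm$ and $\lfloor(a+b)\rho(x)\rfloor=\lfloor a\rho(x)\rfloor$. Define
\begin{equation}\label{eq:C}
Cx^m=x^m+\sum_{\substack{a+b=m\\ (x,a,b)\text{ resonant}}}\varsigma(x,a,b)\,\frac{a-b\lfloor a\rho(x)\rfloor}{a}\,X_{x^b}\;x^a ,
\end{equation}
and let $C$ fix all other orbits. The sign $\varsigma(x,a,b)$ comes from the coherent orientations and is specified in Proposition \ref{prop:count}. The differential is the $\Q[X]$-linear map $\partial=C\circ\delta$. At $X=0$ it is the usual cylindrical differential.

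\begin{theorem}\label{main1}
Let $\lambda$ be any nondegenerate contact form as above, and let $J\in\mathcal J(\lambda)$ be generic. Then the sums \eqref{eq:def} are finite, the curves they count are regular, and every coefficient of $\partial^2$ lies in $I$. Hence $\partial$ is a differential on the free $\Lambda(\lambda,J)$-module generated by the good Reeb orbits.
\end{theorem}

If the signed count of planes at each orbit of index $2$ vanishes, we may set $X=0$. This recovers Theorems \ref{thm:HN} and \ref{thm:OS} without their embeddedness assumptions, see Section \ref{sec:proofs}. In general, the theorem has content exactly when $\Lambda(\lambda,J)\neq0$. This condition looks analytic, but our second result shows that it is a property of the contact structure.

\begin{theorem}\label{main2}
Suppose that $\pi_1(M)$ is torsion free. If $\Lambda(\lambda,J)\neq0$ for one nondegenerate contact form defining $\xi$ and one generic $J$, then the same holds for all of them.
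\end{theorem}

\begin{cor}\label{main3}
Suppose that $\pi_1(M)$ is torsion free, and that $\xi$ is hypertight or is defined by some contact form as in Theorem \ref{thm:HN} or \ref{thm:OS}. Then, for \emph{every} nondegenerate contact form defining $\xi$ and generic $J$, there are complex weights $X_y$ at which all $f_\gamma$ vanish. For any such weights, $\partial$ is a differential on the complex vector space generated by the good orbits. This applies to every nondegenerate star-shaped hypersurface in $\R^4$.
\end{cor}

Some assumption on $\xi$ is needed in the corollary. For overtwisted $\xi$, Eliashberg's appendix to \cite{Y} provides a contact form with $f_\gamma=\pm1$ for some $\gamma$. Like Theorems \ref{thm:HN} and \ref{thm:OS}, our results construct a chain complex. We do not prove that its homology is independent of $\lambda$, $J$ and the weights, nor do we identify it with a linearization of Pardon's contact homology \cite{P}.

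The main difficulty comes from branched covers of trivial cylinders. They can have index zero, and they appear in buildings as soon as $\Sm$ contains elliptic orbits. Positivity of intersections leaves a single such configuration in the closure of the index-$2$ moduli spaces, namely a pair of pants between two curves of index $1$. We count its gluings by a degree argument, which produces \eqref{eq:C}. The multiple covers of negative index found in \cite{OS} are not glued at all. We remove them by a perturbation that does not change $\delta$.

Several ideas come from earlier work. The use of weights is the linearization of \cite{EGH,BEE}. The winding estimates are due to Hofer, Wysocki and Zehnder \cite{HWZ2}, and their use to control breaking follows Wendl \cite{W2}. The numerator in \eqref{eq:C} has the form of a gluing coefficient of Hutchings and Taubes \cite{HT1,HT2}. Their theorem excludes the multiple covers that occur here, so we compute it directly. Domain-dependent almost complex structures are used in \cite{HN2}, and modifications of the contact form near elliptic orbits in \cite{BH}. Virtual counts enter only in Lemma \ref{lem:iso}, and play no role in Theorem \ref{main1}.

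Section \ref{sec:basics} collects the known results that we use. Section \ref{sec:buildings} classifies limits of curves of low index, and Section \ref{sec:gluing} treats the branched covers. Section \ref{sec:weights} compares the rings of different contact forms. The main results are proved in Section \ref{sec:proofs}.

\section{Basics}\label{sec:basics}

\subsection{Reeb orbits}
An orbit with rotation number $\theta$ in some trivialization of $\xi$ has Conley--Zehnder index $\lfloor\theta\rfloor+\lceil\theta\rceil$, and its $m$-th iterate has rotation number $m\theta$. We call the orbit \emph{even} if $\theta\in\Z$, and \emph{odd} otherwise. Bad orbits are even, and a good even orbit is an iterate of an even simple orbit. For contractible orbits, $\rho$ denotes the rotation number in a trivialization extending over a capping disk. The orbits in $\Sm$ have $0<\rho<1$.

We recall the properties of the asymptotic operator $A$ from \cite{HWZ2}. The winding number of an eigenvector is a nondecreasing function of the eigenvalue. Each integer is the winding of exactly two eigenvalues, counted with multiplicity, and two independent eigenvectors with equal winding are pointwise independent. The negative eigenvalues have winding at most $\lfloor\theta\rfloor$, the positive ones at least $\lceil\theta\rceil$, and both bounds are attained.

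\subsection{Pseudo-holomorphic curves}
A \emph{curve} is a finite energy $J$-holomorphic punctured sphere with exactly one positive puncture. It carries a marker there, that is, a direction mapped to a fixed base point of the simple orbit. Curves therefore have no automorphisms. A curve is \emph{trivial} if it is a possibly branched cover of a trivial cylinder.

Let $u$ have $k$ negative ends, and trivialize $u^*\xi$. Let $\theta_0,\mu_0$ be the rotation number and index at the positive end, and $\theta_i,\mu_i$ those at the negative ends. Set
\[
\ind(u)=k-1+\mu_0-\sum_{i=1}^k\mu_i,\qquad c(u)=k-1+\lfloor\theta_0\rfloor-\sum_{i=1}^k\lceil\theta_i\rceil .
\]
If $\#_0(u)$ is the number of even ends, then
\begin{equation}\label{eq:c}
2c(u)=\ind(u)-2+\#_0(u).
\end{equation}

Each end of a nontrivial curve is governed by a leading eigenvector \cite{HWZ1}, whose winding satisfies $w_0\leq\lfloor\theta_0\rfloor$ or $w_i\geq\lceil\theta_i\rceil$, respectively. The difference between the two sides is the \emph{defect} of the end. The end is \emph{extremal} if its defect vanishes, and $\df(u)$ is the sum of all defects. At an end in $\Sm$, the extremal winding is $1$ in the capping trivialization. Let $\pi$ be the projection to $\xi$.

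\begin{prop}[\cite{HWZ2,W1}]\label{prop:auto}
For nontrivial $u$, the integer $\wpi(u):=k-1+w_0-\sum w_i$ counts the zeros of $\pi\circ du$ with positive multiplicities. Hence $c(u)=\wpi(u)+\df(u)\geq0$. If $c(u)=0$ and $\ind(u)\geq1$, then $u$ is immersed and regular, even if it is multiply covered.
\end{prop}

From now on, \emph{generic} means that the following proposition holds.

\begin{prop}[\cite{D}, {\cite[Proposition 3.2]{HT2}}, {\cite[Section 3.1]{HN}}]\label{prop:generic}
For $J$ in a residual subset of $\mathcal J(\lambda)$, every nontrivial simple curve is regular and has index at least $1$. If its index is $1$, all its ends are extremal. If its index is $2$, all its odd ends are extremal.
\end{prop}

The reason for the last two assertions is that the vanishing of the asymptotic coefficients of extremal winding is cut out transversally. It has codimension one at an even end and two at an odd end. The proof only perturbs $J$ near an injective point. It therefore applies to cobordisms as well, where there is no translation and the indices $1,2$ are replaced by $0,1$.

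\subsection{Compactness and gluing}
A sequence of curves with fixed ends has a subsequence converging to a building \cite{BEHWZ}. After deleting unbranched trivial cylinders, this building is a tree of curves. Its top component is the \emph{root}, and the orbits joining two components are its \emph{edges}. We use the standard gluing theorem for regular buildings, see \cite[Section 5]{P}, with the coherent orientations of \cite{BM}.

\begin{theorem}\label{thm:glue}
Let $\mathcal K$ be a closed manifold of regular buildings with $r$ edges in a symplectization. A neighborhood of $\mathcal K$ in the compactified moduli space is homeomorphic to $\mathcal K\times[0,1)^r$, where a coordinate vanishes exactly when its edge is unglued. The nearby curves are regular, and the orientation is the product orientation.
\end{theorem}

In a cobordism, there is one coordinate for each component lying in a symplectization level. The theorem allows $J$ to depend on the domain away from the necks. It also allows an inhomogeneous term, supported away from the necks and depending linearly on a finite-dimensional parameter, which is then treated as an unknown.

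Fix an auxiliary marker at a negative puncture of a curve. The ways of attaching a lower component there correspond bijectively to marked lower curves. Thus no covering multiplicities appear in our counts. They are hidden in the markers, since a $d$-fold covered cylinder with positive end at an $m$-fold orbit has $m/d$ markings. At a bad orbit, rotating the marker reverses the sign. So buildings with a bad edge cancel, and $f_\gamma=0$ for bad $\gamma$.

\section{Holomorphic buildings}\label{sec:buildings}

In this section $J$ is generic.

\subsection{Multiple covers}

\begin{lemma}\label{lem:cover}
Let $v$ be a nontrivial curve.
\begin{itemize}
\item[(i)] If $c(v)=0$ and the positive end is even, then all negative ends are odd, and $\ind(v)=1$.
\item[(ii)] If $c(v)=0$, the positive end is odd, and all odd negative ends lie in $\Sm$, then $v$ has at most one even end.
\item[(iii)] If $c(v)=1$, and the positive end and some negative end are good and even, then $v$ is simple.
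\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a $d$-fold cover of a simple curve $\bar v$. An end that covers an end of $\bar v$ with multiplicity $m$ has $m$ times its winding and its rotation number, and so at least $m$ times its defect. Also $\wpi(v)\geq d\wpi(\bar v)$. Hence $c(v)\geq d\,c(\bar v)$.

If $c(\bar v)=0$, then $\bar v$ has at most one even end, by \eqref{eq:c} and Proposition \ref{prop:generic}. In (iii), $\bar v$ has two even ends. So $c(\bar v)\geq1$, and $d=1$.

Now let $c(v)=0$. At an even end of $v$ the winding equals the rotation number. The same then holds at the underlying end of $\bar v$, which is therefore even. This proves (i).

In (ii), every preimage of an odd negative end of $\bar v$ is odd, so it lies in $\Sm$ and has winding $1$ in the capping trivialization. The underlying simple orbit is contractible, so this winding is divisible by the covering multiplicity. Thus the cover is unramified over these ends. It has no interior branch points, because $\wpi(v)=0$. It is therefore a polynomial whose only possible finite critical value is the even puncture of $\bar v$. That puncture, if there is one, has a single preimage.
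\end{proof}

\subsection{A winding identity}
Let $u_j$ be nontrivial curves converging to a building $B$. Cut each nontrivial component of $B$ along a circle far out in each of its ends, and cut $u_j$ along the corresponding circles. Apart from the compact parts close to these components, we obtain \emph{pieces} $K$. Each of them projects into a tubular neighborhood of a simple orbit, and has one top end and $k(K)\geq1$ bottom ends. We call $K$ a \emph{cluster} if $k(K)\geq2$. The clusters correspond to the maximal connected unions of trivial components of $B$.

An end of $K$ is either \emph{attached} to a nontrivial component, or it is \emph{external}, that is, a puncture of $u_j$. We give it the winding number of that component or of $u_j$, respectively. Let $\iota(K)$ be the top winding minus the sum of the bottom windings.

\begin{lemma}\label{lem:identity}
For large $j$ we have $\iota(K)\geq0$ and
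\begin{equation}\label{eq:identity}
c(u_j)-\df(u_j)=\wpi(u_j)=\sum_{v\text{ nontrivial}}\wpi(v)+\sum_K\bigl(\iota(K)+k(K)-1\bigr).
\end{equation}
If $K$ has exactly two ends, both attached, and $\iota(K)=0$, then its orbit is even and both ends are extremal.
\end{lemma}

\begin{proof}
The number $\iota(K)$ counts the intersections of $K$ with the trivial cylinder, and these are positive. The identity follows from the additivity of the Euler characteristic, since each attached winding occurs twice with opposite signs. In the last assertion, the top winding is at least $\lceil\theta\rceil$ and the bottom winding is at most $\lfloor\theta\rfloor$.
\end{proof}

Call a building \emph{taut} if all its components are nontrivial with $c=0$, and all its edges are even. By Lemma \ref{lem:cover}(i), a taut building consists of a root and of curves of index $1$ attached directly to it. The negative ends of the latter are odd and external.

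\begin{lemma}\label{lem:taut}
\begin{itemize}
\item[(i)] Every limit of nontrivial curves with $c=0$ is taut.
\item[(ii)] A taut building has only one component if its positive end is even. The same holds if its positive end is odd, one negative end is even, and the others lie in $\Sm$.
\item[(iii)] The sets $\M(\gamma)$ and $\M(\alpha,\beta)$ are finite and consist of regular curves with $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), all terms on the right of \eqref{eq:identity} vanish, and so does $\df(u_j)$. Thus there are no clusters, all edges are even, and all ends of all components are extremal.

The first case of (ii) is Lemma \ref{lem:cover}(i). In the second case, the even external end belongs to the root. By Lemma \ref{lem:cover}(ii) the root has no other even end, so it has no edges.

By \eqref{eq:c}, a curve as in (iii) has exactly one even end and $c=0$. It is regular by Proposition \ref{prop:auto}, and compactness follows from (i) and (ii).
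\end{proof}

\subsection{Buildings of index 2}
Let $\N(\alpha,\beta)$ be defined like $\M(\alpha,\beta)$, but with index $2$. If $\alpha$ and $\beta$ are odd, its elements have $c=0$, and their limits are taut. If both are even, then $c=1$, and there are more possibilities.

\begin{prop}\label{prop:list}
Let $\alpha,\beta$ be good and even. Then $\N(\alpha,\beta)$ consists of simple curves, and every broken limit of its elements has one of the following types.
\begin{itemize}
\item[(A)] A curve in $\M(\alpha,\gamma)$, followed by a curve in $\M(\gamma,\beta)$.
\item[(B)] A simple curve of index $1$ with negative ends at $\beta$, at $\gamma$ and otherwise in $\Sm$, followed by a curve in $\M(\gamma)$.
\item[(C)] A trivial pair of pants over an even simple orbit, with positive end at $\alpha$ and negative ends at $\beta$ and $\gamma$, followed by a curve in $\M(\gamma)$.
\item[(D)] A curve $u_+\in\M(\alpha,x^{a+b})$, followed by a trivial pair of pants with negative ends at $x^a$ and $x^b$, followed by a curve $u_-\in\M(x^a,\beta)$. The triple $(x,a,b)$ is resonant.
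\end{itemize}
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem:cover}(iii). Let $B$ be a broken limit.

\smallskip\noindent\emph{Case 1: there are no clusters.} The definition of $c$ gives
\[
1=\sum_vc(v)+\#\{\text{odd edges}\}.
\]
Suppose that the root has $c=0$. Its negative ends are odd, so the path to $\beta$ leaves it along the unique odd edge. The building below that edge is taut, hence a single curve by Lemma \ref{lem:taut}(ii). This is (A).

Suppose that the root has $c=1$. Then all edges are even, and the other components have only odd negative ends. So $\beta$ is an end of the root, and the other components lie in spaces $\M(\gamma)$. The root is simple by Lemma \ref{lem:cover}(iii), and its index is $2$ minus the number of edges. So there is just one edge. This is (B).

\smallskip
If there is a cluster $K$, then \eqref{eq:identity} shows that it is the only one and that $k(K)=2$. Moreover $\df(u_j)$, all $\wpi(v)$ and all $\iota$ vanish. Hence the edges not touching $K$ are even, and the ends of nontrivial components are extremal unless they are attached to $K$. Let $x$ be the simple orbit of $K$. The windings and rotation numbers at the ends of $K$ satisfy
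\[
w_0=w_1+w_2,\qquad \theta_0=\theta_1+\theta_2 .
\]
We have $w_0\geq\theta_0$, because the top of $K$ is attached or is $\alpha$. Likewise $w_i\leq\theta_i$ for $i=1,2$, unless that end is external and lies in $\Sm$.

\smallskip\noindent\emph{Case 2: no external end of $K$ lies in $\Sm$.} Then $w_i=\theta_i$ for all $i$. So all edges are even, and all nontrivial components have $c=0$. By Lemma \ref{lem:cover}(i), none of them has an edge below it or an end at $\beta$. Thus $K$ is the root and $\beta$ is one of its ends. This is (C).

\smallskip
In the remaining cases $x$ is odd and contractible, and we use its capping trivialization. Neither $\alpha$ nor $\beta$ is an iterate of $x$. In particular, the root is nontrivial.

\smallskip\noindent\emph{Case 3: both bottom ends of $K$ are external.} Then $w_0=2$ and $\theta_0>0$, so the end attached to $K$ has defect at most $1$. If the root had $c=0$, the path to $\beta$ would leave it along an odd edge not touching $K$, which is impossible. So the root $v$ is attached to $K$ with defect $1$, and $c(v)=1$. As in Case 1, $\beta$ is an end of $v$, and $v$ is simple. By \eqref{eq:c}, its index is at most $2$, and at most $1$ if the non-extremal end is even. This contradicts Proposition \ref{prop:generic}.

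\smallskip\noindent\emph{Case 4: the end at $x^b\in\Sm$ is external and the end at $x^a$ is attached.} Then
\[
w_1+1=w_0\geq\lceil(a+b)\rho(x)\rceil\geq\lfloor a\rho(x)\rfloor+1\geq w_1+1 .
\]
Equality holds throughout, so all nontrivial components have $c=0$. The root has only odd negative ends. Hence it is attached to $K$, along the odd orbit $x^{a+b}$, and has no other edge. The building below $x^a$ is taut and contains $\beta$. It follows that $x^a$ is odd, and that this building is a single curve. If $x$ were negative hyperbolic, then $b=1$, and $x^a$, $x^{a+1}$ could not both be odd. So $x$ is elliptic, and the equalities above say that $(x,a,b)$ is resonant. This is (D).
\end{proof}

\section{Gluing of buildings}\label{sec:gluing}

We now exclude type (C) and count the ends of type (D). Let $x$ be a simple orbit. Identify $\R\times x$ with $\C^*$, and choose a normal coordinate $\eta\in\C$ near $x$. Put $m=a+b$. Up to translation, the trivial pairs of pants with ends $x^m;x^a,x^b$ are
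\[
\phi_\zeta(z)=\zeta z^a(z-1)^b,\qquad z\in\C\setminus\{0,1\},\quad|\zeta|=1 .
\]
The tangential part of the linearized operator at $\phi_\zeta$ is surjective. Its normal part $D_\zeta$ is the pullback of $\partial_s-A$, where $A$ is the asymptotic operator of $x$.

Near each puncture, a solution of $D_\zeta\eta=0$ is a sum of terms $e^{\kappa s}\varphi(t)$, with $\varphi$ an eigenvector. We say that it has \emph{winding $\leq w$} or \emph{$\geq w$} there if all eigenvectors that occur do. Since zeros count positively, we have:
\begin{equation}\label{eq:zeros}
\begin{gathered}
\text{if $\eta\neq0$ solves $D_\zeta\eta=0$ and has windings $\leq w_0$ at $\infty$,}\\
\text{$\geq w_1$ at $0$ and $\geq w_2$ at $1$, then $w_0\geq w_1+w_2$.}
\end{gathered}
\end{equation}

Let $\nu$ be $d\bar z$ times a nonnegative bump function supported near a point $z_*\neq0,1$. We also consider the equation
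\begin{equation}\label{eq:thick}
\bar\partial_Ju=(e\nu)^{0,1},\qquad e\in\C,
\end{equation}
where $e$ is regarded as a vector in the $\eta$-direction. We use $e\neq0$ only near buildings of type (D). There the domain is identified with the Riemann sphere by placing the positive puncture at $\infty$, the distinguished puncture at $0$, and the end $x^b$ of the pair of pants at $1$.

\subsection{Rescaling near a branched cover}

\begin{lemma}\label{lem:rescale}
Let $(u_j,e_j)$ be nontrivial solutions of \eqref{eq:thick}, with $e_j\to0$, converging to a building in which $\phi_\zeta$ is a cluster. Let $\eta_j$ be the normal coordinate of $u_j$ on this cluster. After passing to a subsequence, positive multiples of $(\eta_j,e_j)$ converge on compact sets to a nonzero solution $(\eta,e)$ of $D_\zeta\eta=e\nu$.

The section $\eta$ decays at the external ends. At an end attached to a component with winding $w$, it has winding $\leq w$ if this is the top end, and $\geq w$ if it is a bottom end.
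\end{lemma}

\begin{proof}
Since $\R\times x$ is holomorphic, the normal part of \eqref{eq:thick} can be written as a linear equation for $(\eta_j,e_j)$, with coefficients depending on $u_j$. After a change of frame that is the identity along $x$, it is a Cauchy--Riemann equation that converges to $D_\zeta\eta=e\nu$ on compact sets. On each neck or end it reads
\[
\partial_s\eta_j=(A+\Delta_j)\eta_j ,
\]
where $A$ now belongs to the relevant iterate and $\Delta_j$ is matrix valued. If the neck is cut far enough from the adjacent components, then $\sup|\Delta_j|$ is as small as we wish for large $j$, see \cite{HWZ3,BEHWZ}.

Consider a top neck. Choose $\kappa$ in the spectral gap between the windings $w$ and $w+1$, at distance $g$ from the spectrum, and arrange that $|\Delta_j|<g/2$. Let $\Pi_\pm$ be the spectral projections above and below $\kappa$, and set $p_\pm(s)=e^{-2\kappa s}\|\Pi_\pm\eta_j(s,\cdot)\|_{L^2}^2$. Then
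\[
\pm p_\pm'\geq2gp_\pm-g\sqrt{p_\pm(p_++p_-)} ,
\]
so $p_+-p_-$ is nondecreasing. At the upper end of the neck we may assume that $p_+<p_-$, by the asymptotic formula for the upper component. Hence $p_+\leq p_-$ on the whole neck, and there $p_-'\leq0$. It follows that
\[
\|\eta_j(s,\cdot)\|\leq\sqrt2\,e^{\kappa(s-s')}\|\eta_j(s',\cdot)\|\qquad(s\geq s').
\]
At an external top end the same argument works with $\kappa=0$, since $p_\pm\to0$. The bottom ends are symmetric.

Now divide by $|e_j|$ plus the $L^2$-norm of $\eta_j$ on a compact set that overlaps all three necks or ends. The estimates give uniform bounds on every compact set. Elliptic regularity yields a nonzero limit with the stated growth.
\end{proof}

\subsection{Ruling out buildings of type (C)}

\begin{prop}\label{prop:noC}
No building of type {\rm(C)} is a limit of curves in $\N(\alpha,\beta)$.
\end{prop}

\begin{proof}
Trivialize $\xi$ along $x$ so that $\theta=0$. Lemma \ref{lem:rescale}, with $e_j=0$, gives $\eta\neq0$ with $D_\zeta\eta=0$. It decays at $\alpha$ and $\beta$, and has winding $\geq0$ at $\gamma$.

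Let $\kappa<0$ be the negative eigenvalue of winding $0$ at $x$, with eigenvector $\varphi$, and let $\eta_-$ be the pullback of $e^{\kappa s}\varphi(t)$. At $\alpha$ there is only one negative eigenvalue of winding $0$, and it is simple. So for some $r\in\R$, the solution $\eta-r\eta_-$ has winding $\leq-1$ at the top. It has winding $\geq0$ at both bottom ends, and vanishes by \eqref{eq:zeros}. But $\eta_-$ does not decay at $\beta$. Hence $r=0$ and $\eta=0$, a contradiction.
\end{proof}

\subsection{Buildings of type (D)}
Fix a resonant triple $(x,a,b)$, use the capping trivialization, and put $\theta=\rho(x)$ and $n=\lfloor a\theta\rfloor=\lfloor m\theta\rfloor$. On decaying sections, $D_\zeta$ has index $-2$, and it is injective by \eqref{eq:zeros}. Its formal adjoint has index $2$ and three odd ends, so the analogous count of zeros shows that nonzero cokernel elements vanish nowhere. If the support of $\nu$ is small, then
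\begin{equation}\label{eq:isom}
(\eta,e)\longmapsto D_\zeta\eta-e\nu
\end{equation}
is therefore an isomorphism for all $\zeta$. Thus the buildings of type (D) are regular solutions of \eqref{eq:thick}.

Join $A$ to $-i\partial_t-2\pi\theta$ by a path of asymptotic operators with rotation number $\theta$. The preceding discussion applies along this path, and we choose $\nu$ so that \eqref{eq:isom} is an isomorphism throughout.

Let $\widehat Z$ be the space of the $\phi_\zeta$ with markers at $\infty$ and at $0$. It is an $ma$-sheeted covering of the circle, and we orient it by $\arg\zeta$. Fix $u_+$ and $u_-$, and an auxiliary marker at the distinguished end of $u_+$. By matching markers, each point of $\widehat Z$ gives a building of type (D). As $u_-$ and the point of $\widehat Z$ vary, each building is obtained $a$ times.

Theorem \ref{thm:glue} parametrizes the nearby solutions of \eqref{eq:thick} by
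\[
(\hat\zeta,t_+,t_-)\in\widehat Z\times[0,1)^2,
\]
where $t_\pm=0$ means that $u_\pm$ is unglued. The curves of $\N(\alpha,\beta)$ are the interior zeros of the function $e$. They form an oriented one-manifold. We show below that $e\neq0$ when exactly one of $t_\pm$ vanishes and the other is small. So $t_++t_-$ is a proper function on this one-manifold near the corner, and its degree is the signed number of ends.

\begin{prop}\label{prop:count}
There is a sign $\varsigma(x,a,b)$, independent of $u_\pm$, such that the buildings of type {\rm(D)} contribute
\[
\varsigma(x,a,b)\,\frac{a-bn}{a}\,\epsilon(u_+)\epsilon(u_-)
\]
ends for each pair $(u_+,u_-)$. Here signs are normalized so that a building of type {\rm(A)} contributes the product of the signs of its components.
\end{prop}

\begin{proof}
The parameter space has the product orientation. All ends of the pair of pants are good, so its coherent orientation descends to the circle of the $\zeta$, where it differs from that given by $\arg\zeta$ by a constant sign. Let $d_\pm$ be the degree of $e/|e|$ on the copy of $\widehat Z$ where $t_\pm=r$ is small and $t_\mp=0$. These two copies bound $\{t_++t_-=r\}$. So the number of ends in the chart is $\varsigma\,\epsilon(u_+)\epsilon(u_-)(d_+-d_-)$, where $\varsigma$ depends only on $(x,a,b)$. It remains to show that $d_\pm$ are defined and that $d_+-d_-=a-bn$.

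\smallskip\noindent\emph{The linear problem.} Let $V_\zeta$ be the space of solutions of $D_\zeta\eta=e\nu$ that decay at $0$ and $1$ and have winding $\leq n+1$ at $\infty$. Since \eqref{eq:isom} is an isomorphism, taking the terms of winding $n+1$ identifies $V_\zeta$ with a sum of eigenspaces of dimension two. The map $(\eta,e)\mapsto e$ is also an isomorphism on $V_\zeta$. Indeed, a nonzero element of its kernel would give $n+1\geq(n+1)+1$ in \eqref{eq:zeros}.

Independent eigenvectors of equal winding are pointwise independent. Hence, for large $R$, every nonzero element of $V_\zeta$ is nowhere zero on $|z|=R$ and winds $n+1$ times around this circle. Let $q(\hat\zeta)$ be the point of the circle in the direction of the marker at $\infty$. We obtain a map
\[
L:\widehat Z\to GL(2,\R),\qquad L(\hat\zeta)e=\eta(q(\hat\zeta)).
\]

We compute its degree by deforming $A$ to $-i\partial_t-2\pi\theta$. At the end of the deformation, $D_\zeta=|\phi_\zeta|^{-\theta}\,\bar\partial\,|\phi_\zeta|^{\theta}$ is complex linear and independent of $\zeta$. So $L(\hat\zeta)$ is multiplication by $\eta_1(q(\hat\zeta))$, where $\eta_1$ is the fixed solution with $e=1$. The marker satisfies $\arg\zeta+m\arg q=\text{const}$, and $\zeta$ makes $ma$ turns along $\widehat Z$. Thus $q$ makes $-a$ turns, and $\deg L=-a(n+1)$.

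\smallskip\noindent\emph{The face $t_-=0$.} The curve $u_+$ has winding $n+1$ at $x^m$. By Lemma \ref{lem:rescale}, as $t_+\to0$ the rescaled pairs $(\eta,e)$ approach nonzero elements of $V_\zeta$, uniformly in $\hat\zeta$. In particular $e\neq0$, and
\[
\deg\bigl(\hat\zeta\mapsto\eta(q(\hat\zeta))\bigr)=\deg L+d_+ .
\]
Moreover, $\eta$ winds $n+1$ times around both boundary circles of the neck between $|z|=R$ and $u_+$. By positivity of intersections, it has no zeros on this neck. Slide $q(\hat\zeta)$ through the neck along the marker ray. Since the markers match, we arrive near a fixed point of $u_+$, where $\eta$ is close to a nonzero constant. So the degree on the left vanishes, and $d_+=a(n+1)$.

\smallskip\noindent\emph{The face $t_+=0$.} Now use the solutions that decay at $\infty$ and $1$ and have winding $\geq n$ at $0$. Again $e$ is an isomorphism on this space, since $n\geq n+1$ is false. The marker at $0$ satisfies $\arg\zeta+a\arg q=\text{const}$, so it makes $-m$ turns. The same argument gives $d_-=mn$.

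\smallskip
Therefore $d_+-d_-=a(n+1)-(a+b)n=a-bn$. We divide by $a$, since each building was counted $a$ times.
\end{proof}

\section{The existence of weights}\label{sec:weights}

In this section $\pi_1(M)$ is torsion free, so $\Sm$ contains every contractible orbit with $0<\rho<1$. For $L>0$, let $\Lambda_L$ be defined like $\Lambda$, using only the orbits of action less than $L$. Since an ideal containing $1$ has a finitely generated subideal containing $1$, we have $\Lambda\neq0$ if and only if $\Lambda_L\neq0$ for all large $L$.

Call a contact form \emph{$L$-reduced} if it has no contractible orbit of action less than $L$ with $0<\rho<1/2$. Below action $L$, the orbits in $\Sm$ and the good orbits with $\rho=1$ are then simple.

\subsection{Cobordisms}
Let $\lambda_+=e^\varphi\lambda_-$ with $\varphi>0$, where $\lambda_+$ is $L$-reduced. Let $W\cong\R\times M$ be the completed exact cobordism between these forms. Fix generic $J_\pm$, and a generic compatible extension to $W$.

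For $y\in\Sm_+$ of action less than $L$, let $\Phi(X_y)$ be the sum of $\epsilon(u)X^u$ over the curves in $W$ with positive end at $y$ and negative ends in $\Sm_-$. For a good $\lambda_+$-orbit $\gamma'$ with $\rho=1$ and action less than $L$, let $\Phi_{\gamma'\gamma}$ be the analogous sum over curves with positive end at $\gamma'$ and one distinguished negative end at an orbit $\gamma$ with $\rho=1$. All these curves have index $0$.

\begin{lemma}\label{lem:cob}
These sums are finite. The ring homomorphism $\Phi$ satisfies
\begin{equation}\label{eq:chain}
\Phi(f_{\gamma'})=\pm\sum_\gamma\Phi_{\gamma'\gamma}f_\gamma .
\end{equation}
In particular, it induces a unital map $\Lambda_L(\lambda_+,J_+)\to\Lambda_L(\lambda_-,J_-)$.
\end{lemma}

\begin{proof}
Consider a limit of the curves just described, or of the curves of index $1$ in $W$ with positive end at $\gamma'$ and negative ends in $\Sm_-$. All its edges are contractible. At a trivial component, $\rho$ is additive. At a nontrivial component in a symplectization, the inequality $c\geq0$ reads
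\begin{equation}\label{eq:rho}
\lfloor\rho_0\rfloor-1\geq\sum_i(\lceil\rho_i\rceil-1).
\end{equation}
A component in $W$ covers a simple curve. The ends of that curve are contractible because $\pi_1(M)$ is torsion free, and its index is nonnegative, so
\begin{equation}\label{eq:mu}
\mu_0-1\geq\sum_i(\mu_i-1).
\end{equation}
By induction from the bottom, every edge has $\rho>0$.

The positive end of the building is simple. If the root lies above $W$, it is therefore nontrivial. By \eqref{eq:rho} its positive end is $\gamma'$, it has $c=0$, and its negative ends have $\rho\leq1$. By Lemma \ref{lem:cover}(i) they lie in $\Sm_+$. They are simple, and \eqref{eq:rho} allows no further component above $W$.

Thus every component in $W$ has a simple positive end with $\mu\in\{1,2\}$, and is simple and regular. By \eqref{eq:mu} its negative ends lie in $\Sm_-$, with the possible exception of one end with $\rho=1$ when the positive end is $\gamma'$. By Proposition \ref{prop:generic} for cobordisms, all these ends have winding $1$.

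By \eqref{eq:rho} and Lemma \ref{lem:cover}(i), a nontrivial component below $W$ is attached directly to the exceptional end, and belongs to some $\M(\gamma)$. Its negative ends also have winding $1$. So a cluster below $W$ would have top winding $1$ and at least two external bottom ends, each of winding at least $1$. This contradicts $\iota\geq0$.

It follows that the spaces of index $0$ are compact. The spaces of index $1$ have two kinds of broken limits. One is a curve in $\M(\gamma')$ followed by curves counted in $\Phi$. The other is a curve counted in $\Phi_{\gamma'\gamma}$ followed by a curve in $\M(\gamma)$. All of these are regular, and Theorem \ref{thm:glue} gives \eqref{eq:chain}.
\end{proof}

\subsection{Reduced contact forms}

\begin{lemma}\label{lem:reduce}
Let $L$ not be the action of a $\lambda$-orbit, and let $\varepsilon>0$ be small. There is a nondegenerate $L$-reduced form $\lambda'=e^\varphi\lambda$, with $0<\varphi<\varepsilon$, having the following properties. Each $\lambda'$-orbit of action less than $L$ has action in a window $(T,e^\varepsilon T)$, where $T<L$ is the action of a $\lambda$-orbit. The number of orbits of $\Sm(\lambda')$ in this window equals the number of orbits of $\Sm(\lambda)$ of action $T$.
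\end{lemma}

\begin{proof}
Let $x$ be one of the finitely many simple contractible orbits of action $T_0<L$ with $\theta=\rho(x)\in(0,1/2)$. It is elliptic. By the normal form of \cite{HM} and a $t$-dependent linear symplectic change of coordinates, we have
\[
\lambda=H\,dt+\tfrac12r^2d\psi,\qquad H=T_0-\pi\theta r^2+O(r^3)
\]
near $x$. Here $t\in\R/\Z$, and $(r,\psi)$ are polar coordinates in the capping trivialization.

First cut off the remainder between the radii $\sigma$ and $2\sigma$, so that it vanishes for $r\leq\sigma$. As $\sigma\to0$, the Reeb vector field converges to the original one in $C^1$. So no orbit of action less than $L$ is created.

Next replace $H$ on $r\leq\sigma$ by a function $h(r)=T_0+O(\sigma^2)$. Choose it so that the rotation number $-h'(r)/2\pi r$ of the invariant tori decreases, with negative derivative for $0<r<\sigma$, from an irrational number larger than $1$ at $r=0$ to $\theta$ at $r=\sigma$. The iterates of the core now have $\rho>1$. The other orbits of action less than $L$ in this solid torus lie on finitely many Morse--Bott tori. A torus with rotation number $n/m>\theta$, in lowest terms, consists of simple orbits of action $mT_0+O(\sigma^2)$ with $\rho=n$.

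A small perturbation as in \cite{B} replaces each torus by two simple orbits. Since the rotation number decreases with $r$, one has $\rho=n$ and the other has $\rho$ slightly less than $n$. Thus there is exactly one new orbit in $\Sm$ for each $m$ with $m\theta<1$ and $mT_0<L$. It replaces $x^m$, and has $\rho>1/2$.

Do this for every $x$. By Gray stability, the result is diffeomorphic to $e^\varphi\lambda$ with $\varphi$ arbitrarily $C^0$-small. Finally, multiply by $e^{\varepsilon/2}$ and make a small perturbation to achieve nondegeneracy.
\end{proof}

For the next lemma we use Pardon's construction \cite[Theorem 1.1 and Lemma 1.2]{P}. It gives differential graded algebras generated by the good orbits, chain maps for exact cobordisms, and chain homotopies for deformations and compositions of cobordisms. Its virtual counts equal the actual counts when the compactified moduli space is regular, and vanish when it is empty.

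\begin{lemma}\label{lem:iso}
For small $\varepsilon$, the map $\Phi:\Lambda_L(\lambda',J')\to\Lambda_L(\lambda,J)$ is an isomorphism.
\end{lemma}

\begin{proof}
Take $(e^\varepsilon-1)L$ smaller than the minimal action, and smaller than the gaps between $L$ and the distinct actions below it. For $i=1,2$, let $\Phi_T^i$ be the linear map that counts cylinders in $W$ from the good contractible $\lambda'$-orbits of index $i$ in the window $(T,e^\varepsilon T)$ to the good $\lambda$-orbits of index $i$ and action $T$.

We claim that $\Phi^i_T$ is onto. By Stokes' theorem, every building between such orbits consists of cylinders. The proof of Lemma \ref{lem:cob} then shows that it is a single regular cylinder. So $\Phi_T^i$ is the corresponding block of Pardon's cobordism map, up to rescaling the generators.

Precompose with the map of the cobordism from $e^\varepsilon\lambda$ to $\lambda'$. The composite is chain homotopic to the map of the $\R$-invariant cobordism from $e^\varepsilon\lambda$ to $\lambda$. Consider the coefficients between single orbits of $\lambda$-action $T$. By Stokes' theorem, only single orbits in the window contribute as intermediate terms. The differential for $\lambda$ has no linear term that preserves the action, so the homotopy contributes nothing. The $\R$-invariant cobordism contributes the trivial cylinders, hence an invertible matrix. This proves the claim.

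By the count in Lemma \ref{lem:reduce}, $\Phi^1_T$ is bijective. For $y$ in the window of $T$, the polynomial $\Phi(X_y)$ is the linear term given by $\Phi_T^1$, plus a polynomial in variables of action less than $T$. Hence $\Phi$ is an isomorphism of polynomial rings.

For $\gamma'$ in the window of $T$, the sum in \eqref{eq:chain} is the linear combination of the $f_\gamma$ of action $T$ given by $\Phi^2_T$, plus multiples of $f_\gamma$ of smaller action. Since $\Phi_T^2$ is onto, induction on $T$ shows that $\Phi$ maps the ideal of relations of $\lambda'$ onto that of $\lambda$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
Finiteness and regularity follow from Lemma \ref{lem:taut}(iii), since only finitely many collections of negative ends have total action below that of a given orbit. The map $\delta$ reverses parity, and $C$ preserves parity and fixes the even orbits. So it suffices to show that the coefficients of $\delta C\delta\alpha$ lie in $I$ for even $\alpha$, and that those of $\delta^2\alpha$ lie in $I$ for odd $\alpha$. Fix a good orbit $\beta$ with the parity of $\alpha$.

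\smallskip\noindent\emph{Even orbits.} By Proposition \ref{prop:list}, $\N(\alpha,\beta)$ is an oriented one-manifold, and $X^u$ is locally constant on it. By Proposition \ref{prop:noC}, its ends have types (A), (B) or (D). Their signed number, weighted by $X^u$, is zero.

Each building of type (A) or (B) is regular, so it is the isolated limit of exactly one end. By compactness there are finitely many. Type (A) contributes the coefficient of $\beta$ in $\delta^2\alpha$. By Proposition \ref{prop:count}, type (D) contributes its coefficient in $\delta(C-1)\delta\alpha$. In type (B), each root can be followed by every curve of $\M(\gamma)$, so the contribution is a sum of multiples of the $f_\gamma$. Hence the coefficient of $\beta$ in $\delta C\delta\alpha$ lies in $I$.

\smallskip\noindent\emph{Odd orbits.} Now the limits are taut, but their roots may be multiple covers of nonpositive index. We remove these by a perturbation near the positive end.

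Fix $\hbar>0$ smaller than the $d\lambda$-energy of every nontrivial curve whose positive end has action at most that of $\alpha$. Consider nontrivial curves with positive end at $\alpha$ and a distinguished negative puncture. Identify the domain with $\R\times S^1$ minus the other punctures, so that the marker is $t=0$ and the $d\lambda$-energy on $\{s\geq0\}$ equals $\hbar$. By Lemma \ref{lem:taut}(i), a limit of such curves with $c=0$ has a nontrivial root, and these coordinates converge to those of the root. So there is $s_0$ such that no curve with $c=0$ has a puncture in $\{s\geq s_0\}$.

Let $\JJ=(J_{s,t})$ be a family in $\mathcal J(\lambda)$ that equals $J$ unless $s_0+1\leq s\leq s_0+2$. A \emph{$\JJ$-curve} is a nontrivial solution of $\partial_su+J_{s,t}\partial_tu=0$, normalized as above, with no punctures in $\{s\geq s_0+1\}$. Trivial cylinders are holomorphic for every $J_{s,t}$. Hence Lemma \ref{lem:identity} applies to a sequence of $\JJ_j$-curves with $\JJ_j\to J$, whose limit is a $J$-holomorphic building. Arguing by contradiction with such sequences, we obtain the following for $\JJ$ close to $J$.
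\begin{itemize}
\item[(a)] Every $\JJ$-curve has $\wpi\geq0$, by \eqref{eq:identity}.
\item[(b)] The $\JJ$-curves with $c=0$ have no punctures in $\{s\geq s_0+\frac12\}$, and neither bubble nor break there. Indeed, their limits as $\JJ\to J$ are taut.
\item[(c)] The $\JJ$-curves of index $1$ with even distinguished end $\gamma$ and all other negative ends in $\Sm$ correspond bijectively to $\M(\alpha,\gamma)$, with the same signs. This follows from Lemma \ref{lem:taut} and the implicit function theorem.
\end{itemize}

We may vary $\JJ$ independently at the points of an open subset of the domain, on which $\pi\circ du$ does not vanish identically. So the usual transversality argument needs no injective points. For generic $\JJ$, all $\JJ$-curves are regular and have index at least $1$.

Let $\N^{\JJ}$ be the one-manifold of $\JJ$-curves of index $2$ with distinguished end $\beta$ and all other negative ends in $\Sm$. These curves have $c=0$. By (b), a broken limit has a $\JJ$-curve as its root, and its other components are $J$-holomorphic. By (a), the proof of Lemma \ref{lem:taut}(i) shows that it is taut. A root with $k$ edges has index $2-k$, so $k=1$. Both components are thus regular of index $1$, and each such pair is the limit of exactly one end.

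If $\beta$ is an end of the lower component, then (c) shows that these buildings contribute the coefficient of $\beta$ in $\delta^2\alpha$, as those with a bad edge cancel. If $\beta$ is an end of the root, the lower component ranges over some $\M(\gamma)$, and the contribution lies in $I$. The total is zero, which finishes the proof.
\end{proof}

Let us check that Theorem \ref{main1} contains Theorem \ref{thm:OS}. For a weakly convex form $\Sm$ is empty, so $f_\gamma$ is the signed count of planes. The normal operators of two planes asymptotic to a good $\gamma$ can be joined by a path of Cauchy--Riemann operators with the same asymptotic operator. All of these have index $1$ and $c=0$. So they are surjective, and their nonzero kernel elements have extremal winding. The coefficient along the extremal eigenvector therefore orients the kernels along the path. The kernel at a plane is spanned by the normal part of the translation field, whose coefficient is a positive multiple of that of the plane itself. Hence planes with the same asymptotic direction have equal signs, and planes with opposite directions have opposite signs. The parity condition thus gives $I=0$ and $\Lambda=\Q$.

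\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\Lambda(\lambda_0,J_0)\neq0$, and let $(\lambda,J)$ be another pair. Choose $L$ outside the action spectrum of $\lambda$, and $\lambda'$ as in Lemma \ref{lem:reduce}. Multiplying $\lambda_0$ by a small constant does not change its ring, and places it below $\lambda'$. Lemmas \ref{lem:iso} and \ref{lem:cob} give unital homomorphisms
\[
\Lambda_L(\lambda,J)\cong\Lambda_L(\lambda',J')\longrightarrow\Lambda_L(\lambda_0,J_0)\longrightarrow\Lambda(\lambda_0,J_0).
\]
So $\Lambda_L(\lambda,J)\neq0$ for arbitrarily large $L$, and $\Lambda(\lambda,J)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
A form as in Theorem \ref{thm:HN} or \ref{thm:OS} has $\Lambda=\Q$. A form without contractible orbits has, for each $L$, a nondegenerate perturbation with $\Lambda_L=\Q$, and this suffices for the preceding proof. In all cases $\Lambda(\lambda,J)\neq0$. Its quotient by a maximal ideal is a countable field of characteristic zero, which embeds in $\C$. The images of the $X_y$ are the required weights, and Theorem \ref{main1} gives $\partial^2=0$. For the tight three-sphere, take the contact form of an irrational ellipsoid as $\lambda_0$.
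\end{proof}

\end{document}
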